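\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,a4wide}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\X}{\mathrm X}
\newcommand{\1}{\mathds 1}\newcommand{\dd}{\,\mathrm d}\renewcommand{\O}{\mathcal O}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\var}{\operatorname{var}}\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\title{Optimal remainders in the local Weyl law and\\ universality for free fermions in rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Deleporte and Lambert proved that, for smooth $V$, the rescaled spectral projector of $-\hbar^2\Delta+V$ on $\R^n$ converges to a universal kernel, at rate $\hbar$ in the bulk and $\hbar^{1/3}$ at the edge. We find the optimal rate for every modulus of continuity of $V$ or $\nabla V$, in every dimension. For $V\in C^s$ the bulk rate is $\hbar^s\log(1/\hbar)$ if $0<s\le1$ and $\hbar$ if $s>1$. The edge rate is $\hbar^{\min(2s-2,1)/3}$ for $s>1$. Bulk universality itself holds at every Lebesgue point of a locally integrable potential that is bounded below. As an application, we prove the conjecture of Deleporte and Lambert that smooth linear statistics have variance of order $\hbar^{1-n}$, for all test functions which are not locally constant in the bulk.
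\end{abstract}

\section{Introduction}

Let $n\ge1$ and let
\[H_\hbar=-\hbar^2\Delta+V\]
act on $L^2(\R^n)$, with eigenvalues $\lambda_k$ and real orthonormal eigenfunctions $v_k$. Put one fermion in each state of energy at most $\mu$. The positions of the particles form a determinantal point process $\X$, whose kernel is that of the projector $\Pi_{\hbar,\mu}=\1(H_\hbar\le\mu)$:
\[\Pi_{\hbar,\mu}(x,y)=\sum_{\lambda_k\le\mu}v_k(x)v_k(y).\]
Deleporte and Lambert \cite{DL} showed that this kernel has universal microscopic limits as $\hbar\to0$, and they obtained sharp error terms. Their proof represents the propagator as a Fourier integral operator and assumes that $V$ is $C^\infty$ near the droplet $\{V\le\mu\}$. We determine how much regularity these results need, and what the error is when there is less.

\subsection{Main results}

\subsubsection{Setting and assumptions}
Throughout, $V\in L^1_{\rm loc}(\R^n)$ is real and bounded below, and $\inf V<\mu<\liminf_{|x|\to\infty}V(x)$. We set $M=\mu-\inf V$. The operator $H_\hbar$ is defined by its quadratic form. Then $\Pi_{\hbar,\mu}$ has finite rank, and its kernel is continuous wherever $V$ is locally bounded. For an orthogonal matrix $\mathcal U$, let
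\[K_{x_0,\epsilon}(x,y)=\epsilon^n\,\Pi_{\hbar,\mu}(x_0+\epsilon\,\mathcal U^*x,\ x_0+\epsilon\,\mathcal U^*y).\]
We use two scalings.
\begin{itemize}
\item \emph{Bulk}: $E=\mu-V(x_0)>0$, $\epsilon=\hbar E^{-1/2}$, $\mathcal U$ is arbitrary, and $K_0=K_{\rm bulk}=\1(-\Delta\le1)$.
\item \emph{Edge}: $V(x_0)=\mu$, $\gamma=|\nabla V(x_0)|>0$, $\epsilon=\hbar^{2/3}\gamma^{-1/3}$, $\mathcal U\nabla V(x_0)=\gamma e_1$, and $K_0=K_{\rm edge}=\1(-\Delta+x_1\le0)$.
\end{itemize}
These are the scalings of \cite{DL}, up to a fixed dilation in the bulk. We fix $\ell\ge1$ and study the remainder
\[\mathcal R(\hbar)=\sup_{|x|,|y|\le\ell}\big|K_{x_0,\epsilon}(x,y)-K_0(x,y)\big|.\]

\subsubsection{Optimal remainders at microscopic scales}
Write $\square_hV(x)=V(x+h)+V(x-h)-2V(x)$. Given a closed ball $B$ of centre $x_0$ and radius $r$, set
\[\omega_1(t)=\sup|V(x+h)-V(x)|,\quad \omega_2(t)=\sup|\square_hV(x)|,\quad \omega_\nabla(t)=\sup|\nabla V(x+h)-\nabla V(x)|.\]
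The suprema are over $|h|\le t$ and over those $x$ for which all the points involved lie in $B$.

\renewcommand\thetheorem{I.1}
\begin{theorem}\label{thm:bulk}
In the bulk scaling, suppose that $V$ is continuous on $B$, and let $\delta=E^{-1}(\omega_1(\epsilon)+M\epsilon/r)$. There are $C,\delta_0>0$, depending only on $n$ and $\ell$, such that if $\delta\le\delta_0$, then
\[\mathcal R(\hbar)\le C\Big(\delta+\frac{\omega_2(\epsilon)}E\log\frac1\delta\Big).\]
\end{theorem}

The estimate is uniform as $x_0$ approaches the edge. For Lipschitz $V$ one has $\delta\le C\hbar E^{-3/2}$, so it gives convergence in the whole range $E\gg\hbar^{2/3}$.

\renewcommand\thetheorem{I.2}
\begin{theorem}\label{thm:edge}
There is $c_0=c_0(n)\in(0,1]$ with the following property. In the edge scaling, suppose that $V\in C^1(B)$, with $r$ so small that $|\nabla V-\nabla V(x_0)|\le c_0\gamma$ on $B$. Let $\delta=2\omega_\nabla(\epsilon)/\gamma+(\epsilon/r)^{1/2}$. If $\delta\le\delta_0$, then
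\[\mathcal R(\hbar)\le C\delta.\]
Here $C,\delta_0>0$ depend only on $n$, $\ell$ and an upper bound for $M/(\gamma r)$.
\end{theorem}

A \emph{modulus} is a continuous, increasing, concave function $\omega$ with $\omega(0)=0$. We write $V\in C^{j,\omega}$ if, near $x_0$, the derivatives of $V$ of order $j$ have modulus of continuity $\O(\omega)$. The two theorems give, as $\hbar\to0$,
\begin{align}
\text{bulk, }V\in C^{0,\omega}:\qquad&\mathcal R(\hbar)=\O\big(\omega(\hbar)\log(1/\omega(\hbar))\big),\label{a}\\
\text{bulk, }V\in C^{1,\omega}:\qquad&\mathcal R(\hbar)=\O\big(\hbar+\hbar\,\omega(\hbar)\log(1/\hbar)\big),\label{b}\\
\text{edge, }V\in C^{1,\omega}:\qquad&\mathcal R(\hbar)=\O\big(\hbar^{1/3}+\omega(\hbar^{2/3})\big).\label{c}
\end{align}

\renewcommand\thetheorem{I.3}
\begin{theorem}\label{thm:sharp}
For every $n\ge1$, every modulus $\omega$ and each of the bounds \eqref{a}--\eqref{c}, there is a potential in the stated class, independent of $\hbar$, for which $\O$ cannot be replaced by $o$.
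\end{theorem}

Thus the bulk rate $\hbar$ of \cite[Theorem II.1]{DL} holds for all of $C^{1,\omega}$ if and only if $\omega(t)=\O(1/\log(1/t))$ as $t\to0$. It fails for some $C^1$ potentials. The edge rate $\hbar^{1/3}$ of \cite[Theorem II.2]{DL} holds for all of $C^{1,\omega}$ if and only if $\omega(t)=\O(t^{1/2})$.

\subsubsection{Universality without regularity}
If no rate is required, a condition at the single point $x_0$ is enough.

\renewcommand\thetheorem{II}
\begin{theorem}\label{thm:qual}
Suppose that $x_0$ is a Lebesgue point of $V$ (bulk scaling), or that $V$ is differentiable at $x_0$ (edge scaling). Then $\1_{\mathcal K}(K_{x_0,\epsilon}-K_0)\1_{\mathcal K}\to0$ in trace norm for every compact $\mathcal K$, and the rescaled point process converges in distribution to the determinantal process with kernel $K_0$. In particular, bulk universality holds at almost every point of $\{V<\mu\}$.
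\end{theorem}

\subsubsection{Macroscopic fluctuations}
Let $\X(f)$ be the sum of the values of $f$ at the particles. Conjecture 1 of \cite{DL} predicts that $\var\X(f)$ has exact order $\hbar^{1-n}$ for $n\ge2$. That paper proves the upper bound for $f$ supported in the bulk, and a lower bound of order $\hbar^{2-n}$.

\renewcommand\thetheorem{III}
\begin{theorem}\label{thm:var}
Let $f\in C^2_c(\R^n,\R)$. The following hold for small $\hbar$, with constants $c,C>0$ independent of $\hbar$.
\begin{enumerate}
\item[(i)] If there is a ball on which $V$ is Lipschitz, $V<\mu$ and $f$ is not constant, then $\var\X(f)\ge c\hbar^{1-n}$.
\item[(ii)] Let $n\ge2$. If there is a bounded open set $\Omega$ such that $\inf_{\R^n\setminus\Omega}V>\mu$ and $\nabla V$ is Lipschitz near $\overline\Omega$, then $\var\X(f)\le C\hbar^{1-n}$.
\end{enumerate}
\end{theorem}

This proves the conjecture for every $f$ which is not locally constant on $\{V<\mu\}$. Some such condition is needed, since the variance is exponentially small when $f$ vanishes near the droplet. The potential may have critical points on the edge.

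\subsection{Discussion and related works}

\subsubsection{Spectral asymptotics with irregular coefficients}
For smooth potentials the closest results are \cite{DL}, where the earlier history is reviewed, and Ivrii's off-diagonal asymptotics \cite{Iv}. For rough coefficients the sharp results mostly concern eigenvalue counting. Bronstein and Ivrii \cite{BI} obtained the sharp remainder under the same logarithmic condition that appears in \eqref{b}, and Mikkelsen \cite{Mik} treated Schr\"odinger operators with $V\in C^{1,1/2}$, $n\ge3$. Those proofs compare the operator with smoothed ones by the min-max principle, which does not apply to kernels. C\'ardenas and Lafleche \cite{CL} gave rates for the density in $L^p$, such as $\hbar^{1/3}$ in $L^2$ for $C^{1,1}$ potentials on $\R^3$.

At high energy, Miyazaki \cite{Miy} proved on-diagonal asymptotics for H\"older coefficients with an arbitrarily small power loss, and Smith \cite{Sm} proved the sharp $L^\infty$ bound on spectral clusters for Lipschitz metrics. Huang and Zhang \cite{HZ} treated singular potentials, which in that regime are lower order terms. We are not aware of earlier pointwise results with the sharp rates \eqref{a}--\eqref{c}, or of lower bounds like Theorem~\ref{thm:sharp}.

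\subsubsection{Free fermions}
The universal limits were derived in the physics literature from the heat kernel \cite{DLMS}. The use of strong resolvent convergence in Theorem~\ref{thm:qual} follows Borodin and Olshanski \cite{BO} and Bornemann \cite{Bo}. Later work on fluctuations, for smooth $V$, covers dimension one \cite{DL2} and counting statistics \cite{DL3,MZ}. The passage from spectral cluster bounds to commutator bounds in Theorem~\ref{thm:var}(ii) is that of \cite{FM,CL}. Part (i) uses the uncertainty inequality, in the manner of Pitaevskii and Stringari \cite{PS}. We do not obtain an asymptotic equivalent for the variance.

\subsubsection{Method of proof}
We work with the resolvent and recover the projector by a formula of Pleijel's type \cite{Pl,Ag}. In the bulk we split momenta into sectors, as in \cite{Sm}. In each sector we modify the dispersion relation so that all waves travel in one direction. A positive commutator estimate \cite{Mo} then holds for \emph{every} bounded potential, and it shows that the Green function near $x_0$ barely feels distant values of $V$. At the edge, complex translations \cite{AH} play the same role. The remaining error is backscattering by the part of $V$ which oscillates on the scale of the wavelength. This produces the logarithm. Our examples make it resonant, like the Wigner--von Neumann potential.

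\subsection{Organisation and notation}
Section~\ref{sec:res} reduces the problem to resolvent estimates and proves Theorem~\ref{thm:qual}. Sections~\ref{sec:bulk}, \ref{sec:edge}, \ref{sec:sharp} and \ref{sec:var} prove Theorems~\ref{thm:bulk}, \ref{thm:edge}, \ref{thm:sharp} and \ref{thm:var} respectively.

We write $D=-i\nabla=(D_1,D')$, $B_\rho=\{|x|\le\rho\}$, and $\|\cdot\|$ for the $L^2$ or operator norm. Inner products are antilinear in the first slot. Fix a smooth $\theta:\R^n\to[0,1]$, equal to $1$ on $B_{1/4}$ and supported in $\{|x|<1/2\}$. Fix a real even Schwartz function $\phi$ of integral $1$ with $\supp\hat\phi\subset B_1$, and put $\phi_\lambda=\lambda^n\phi(\lambda\,\cdot)$. We shall use the identities
\begin{equation}\label{diff}
\begin{gathered}
W*\phi_\lambda-W=\tfrac12\int\square_hW\,\phi_\lambda(h)\dd h,\\
\square_h(\Theta W)=\Theta\,\square_hW+W\,\square_h\Theta+\sum_\pm\big(\Theta(\cdot\pm h)-\Theta\big)\big(W(\cdot\pm h)-W\big).
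\end{gathered}
\end{equation}

\section{Resolvent techniques for Schr\"odinger operators}\label{sec:res}

The kernel $K=K_{x_0,\epsilon}$ is that of $\1(P\le0)$, where
\[P=-\Delta+U,\qquad U(x)=(\epsilon/\hbar)^2\big(V(x_0+\epsilon\,\mathcal U^*x)-\mu\big).\]
Likewise $K_0=\1(P_0\le0)$ with $P_0=-\Delta+U_0$, where $U_0=-1$ in the bulk and $U_0=x_1$ at the edge. Put $W=U-U_0$ and $R_0(z)=(P_0-z)^{-1}$. The propositions below apply to any $U$ of this form, whatever the value of $\epsilon$. We always assume that, for some $\Lambda\ge5$,
\begin{equation}\label{low}
U(x)\ge-\Lambda-|x|^2/20\qquad\text{on }\R^n .
\end{equation}
Note that $U_0$ satisfies \eqref{low} too. In Sections~\ref{sec:res}--\ref{sec:edge}, the points $y,y'$ lie in $B_\ell$ and $\delta>0$ is sufficiently small. Constants depend only on $n,\ell,\Lambda$ and on a constant $A$ when one is named.

\subsection{Heat kernels and the model operators}
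Let $p_y$ and $f_y$ be the kernels of $e^{-P}$ and $e^{-P_0}$ with one variable set equal to $y$. The functions $f_y$ are real Gaussians, bounded in the Schwartz space $\mathcal S$. With $F(\lambda)=e^{2\lambda}\1_{\lambda\le0}$, we have
\begin{equation}\label{heat}
K(y',y)=\langle p_{y'},F(P)p_y\rangle\quad\text{a.e.},\qquad K_0(y',y)=\langle f_{y'},F(P_0)f_y\rangle .
\end{equation}
At the edge, the second identity follows by expanding in products of Airy functions and plane waves. These are bounded solutions of $P_0\psi=\lambda\psi$, and they satisfy $\int f_y\psi=e^{-\lambda}\psi(y)$.

Let $\beta$ be a Brownian motion with generator $\Delta$ started at $y$, and let $S=\max_{[0,1]}|\beta_s|$. By the Feynman--Kac formula \cite{Si}, $p_y(x)$ is the free heat kernel, which is at most $1$, times the expectation of $e^{-\int_0^1U(\beta_s)\dd s}$ given $\beta_1=x$. Jensen's inequality and \eqref{low} give
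\begin{equation}\label{FK}
\|p_y\|^2\le\E_y\,e^{-2\int_0^1U(\beta_s)\dd s},\qquad
\|p_y-f_y\|^2\le\E_y\Big[e^{2\Lambda+S^2/10}\min\Big(1,\int_0^1|W(\beta_s)|\dd s\Big)^2\Big].
\end{equation}
Moreover $\E_y[e^{S^2/10}(1+S)^4]\le C$.

\begin{proof}[Proof of Theorem~\ref{thm:qual}]
In the bulk, $W\to0$ in $L^1_{\rm loc}$ and $U\ge-M/E$. At the edge, $W\to0$ locally uniformly and $U\ge-C|x|$, because $V(x)-\mu\ge-C|x-x_0|$ on $\R^n$. So \eqref{low} holds uniformly in $\hbar$.

The integral of $\1_{S\le\rho}\int_0^1|W(\beta_s)|\dd s$ over paths and over $y\in B_\ell$ is at most $\|W\|_{L^1(B_\rho)}$, which tends to $0$. By \eqref{FK} and dominated convergence, $\mathcal T=e^{-P}\1_{B_\ell}$ converges in Hilbert--Schmidt norm to the operator with kernel $f_y(x)\1_{B_\ell}(y)$. This holds for every $\ell$.

In the bulk $e^{-P}$ is uniformly bounded, so $e^{-P}\to e^{-P_0}$ strongly. At the edge, $Pu\to P_0u$ for $u$ in the core $C_c^\infty$ of $P_0$. In both cases $P\to P_0$ in the strong resolvent sense. Since $P_0$ has no eigenvalues, $F(P)\to F(P_0)$ strongly \cite[Section VIII.7]{RS}. Hence $\1_{B_\ell}K\1_{B_\ell}=\mathcal T^*F(P)\mathcal T$ converges in trace norm to $\1_{B_\ell}K_0\1_{B_\ell}$. The Laplace functionals of the processes are Fredholm determinants, so they converge too.
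\end{proof}

For $z\notin\R$, define
\[G(z)=G(z;y',y)=\langle f_{y'},(P-z)^{-1}f_y\rangle,\qquad G_0(z)=\langle f_{y'},R_0(z)f_y\rangle .\]
Both satisfy $G(\bar z)=\overline{G(z)}$. We use repeatedly that, for any self-adjoint $Q$ and $\eta>0$,
\begin{equation}\label{ward}
\|(Q\pm i\eta)^{-1}f\|^2=\eta^{-1}\big|\Im\langle f,(Q\pm i\eta)^{-1}f\rangle\big|.
\end{equation}

\begin{lem}\label{lem:model}
For $0<\eta\le1$ we have $|G_0(i\eta)|\le C$. For $f$ in a bounded subset of $\mathcal S$ and $0<\Im z\le2$,
\[\|(1+|x|)^2R_0(z)f\|+\|\nabla R_0(z)f\|\le C(\Im z)^{-5}.\]
\end{lem}
\begin{proof}
We have $R_0(z)=i\int_0^\infty e^{itz}e^{-itP_0}\dd t$. At the edge, the Heisenberg evolutions of $D$ and $x$ are $D-te_1$ and $x+2tD-t^2e_1$. In the bulk they are $D$ and $x+2tD$. So the two norms of $e^{-itP_0}f$ are $\O((1+t)^4)$, which gives the second claim. At the edge, the shift in momentum makes $\langle f_{y'},e^{-itP_0}f_y\rangle$ rapidly decreasing in $t$, so $G_0$ is bounded. In the bulk, $G_0$ is the Stieltjes transform of a finite measure whose density is uniformly smooth near $0$, as one sees in Fourier variables.
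\end{proof}

\subsection{From the resolvent to the projection kernel}

\begin{prop}\label{prop:contour}
Suppose that $|W(x)|\le\delta(1+|x|)^2$ on $B_{1/\delta}$, and that $|G(i\delta;y',y)|\le A$ for all $y,y'$. Then
\begin{equation}\label{contour}
K(y',y)-K_0(y',y)=-\frac1\pi\Re\int_\delta^1e^{2i\eta}(G-G_0)(i\eta)\dd\eta+\O(\delta).
\end{equation}
Moreover, summing over the orthonormal eigenpairs $(\lambda,\psi)$ of $P$ with $\lambda\le0$,
\begin{equation}\label{cluster}
\sum\frac{\delta^2}{\delta^2+\lambda^2}\,|\psi(0)|^2\le C\delta .
\end{equation}
\end{prop}
\begin{proof}
The minimum in \eqref{FK} is at most $\delta(1+S)^2$, whether or not $S\le1/\delta$. So $\|p_y-f_y\|\le C\delta$, and \eqref{heat} gives
\[K(y',y)=\langle f_{y'},F(P)f_y\rangle+\O(\delta).\]
This holds for all $y,y'$ by continuity.

Let $\Gamma$ be the positively oriented boundary of $\{\Re z<0,\ |\Im z|<1\}$ with the segment $(-i\delta,i\delta)$ removed, and let $F_\delta(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{e^{2z}}{z-\lambda}\dd z$. For $\lambda\ne0$, Cauchy's formula gives
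\[(F-F_\delta)(\lambda)=\frac1{2\pi}\int_{-\delta}^\delta\frac{e^{2it}\dd t}{it-\lambda}
=-\frac1\pi\arctan\frac\delta\lambda+\O(\delta)
=-\frac1\pi\frac{\delta\lambda}{\lambda^2+\delta^2}+\O\Big(\delta+\frac{\delta^2}{\lambda^2+\delta^2}\Big).\]
The last expression is also valid at $\lambda=0$, since $F_\delta$ is continuous. The two fractions in it are the real and imaginary parts of $\delta/(\lambda-i\delta)$. By the bound on $G(i\delta)$ and Cauchy--Schwarz, we may therefore replace $F(P)$ by $F_\delta(P)$ at a cost $\O(\delta)$. The same holds for $P_0$ by Lemma~\ref{lem:model}. Thus
\[K-K_0=-\frac1{2\pi i}\int_\Gamma e^{2z}(G-G_0)(z)\dd z+\O(\delta).\]

The vertical parts of $\Gamma$ give the integral in \eqref{contour}. For $\Im z=1$, put $\Theta=\theta(\delta\,\cdot)$ and $u=R_0(z)f_y$. By Lemma~\ref{lem:model},
\[(P-z)\Theta u-f_y=(\Theta-1)f_y-[\Delta,\Theta]u+\Theta Wu\qquad\text{and}\qquad(1-\Theta)u\]
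both have norm $\O(\delta)$. So $G-G_0=\O(\delta)$ on the horizontal parts, and \eqref{contour} follows.

Finally, $\psi(y)=e^\lambda\langle p_y,\psi\rangle$ almost everywhere. Hence the sum in \eqref{cluster}, evaluated at almost any $y$ in place of $0$, is at most
\[\|\delta(P-i\delta)^{-1}p_y\|^2\le2\delta\Im G(i\delta;y,y)+2\|p_y-f_y\|^2\le C\delta .\]
We conclude by continuity.
\end{proof}

\subsection{Replacing the potential}
Given a bounded real function $W^\flat$ and $\eta\in[\delta,1]$, we write
\[P^\flat=P_0+W^\flat,\qquad u_y=(P^\flat-i\eta)^{-1}f_y,\qquad G^\flat=\langle f_{y'},u_y\rangle .\]
The next lemma needs no a priori estimate on the resolvent of $P$.

\begin{lem}\label{lem:replace}
Let $\Theta=\theta(\cdot/\varrho)$ with $\varrho\ge1/(2\delta)$. Suppose that $|W-W^\flat|\le\kappa\le A\eta$ on $\supp\Theta$, and that for all $y,y'$,
\begin{equation}\label{comm}
|G^\flat|\le A,\qquad\|[\Delta,\Theta]u_y\|\le A\delta^2\eta^{-3/2}.
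\end{equation}
Then $|G(i\eta)-G^\flat|\le C(\kappa\eta^{-1}+\delta^2\eta^{-2})$. In particular, $|G(i\eta)|\le C$.
\end{lem}
\begin{proof}
Let $\sigma=\kappa\eta^{-1}+\delta^2\eta^{-2}\le A+1$. By \eqref{ward}, $\|u_y\|\le C\eta^{-1/2}$. Also $\|(1-\Theta)f_y\|\le C\delta^2$. So
\[e=(P-i\eta)\Theta u_y-f_y=(\Theta-1)f_y-[\Delta,\Theta]u_y+\Theta(W-W^\flat)u_y\]
has norm at most $C\eta^{1/2}\sigma$. Now $G(i\eta)-G^\flat=\langle(\Theta-1)f_{y'},u_y\rangle-\langle(P+i\eta)^{-1}f_{y'},e\rangle$, and \eqref{ward} gives
\[|G(i\eta;y',y)-G^\flat|\le C\sigma\big(1+|G(i\eta;y',y')|^{1/2}\big).\]
Taking $y=y'$ shows that $|G(i\eta;y',y')|\le C$. Inserting this bound proves the lemma.
\end{proof}

\section{The bulk kernel for rough potentials}\label{sec:bulk}

In this section $U_0=-1$. We prove the following rescaled form of Theorem~\ref{thm:bulk}.

\begin{prop}\label{prop:bulk}
Suppose that $W(0)=0$ and that, whenever the points involved lie in $B_{1/\delta}$,
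\[|W(x+h)-W(x)|\le\delta(1+|h|),\qquad|\square_hW(x)|\le\delta_2(1+|h|)^2,\]
where $\delta_2\le2\delta$. Then $|K-K_0|\le C(\delta+\delta_2\log(1/\delta))$ on $B_\ell\times B_\ell$, and \eqref{cluster} holds.
\end{prop}

The first inequality implies the second with $\delta_2=2\delta$. The hypotheses remain true if $\delta$ is increased.

\subsection{One-way propagation}
Let $b=1/(10\sqrt n)$. Fix a smooth real function $q$ such that $q(s)=s^2$ on $[b,3]$, $q'\ge b$ on $\R$, and $q'=b$ outside a compact set. For any bounded real $W^\flat$, define the self-adjoint operator
\[\widetilde P=q(D_1)+|D'|^2-1+W^\flat .\]

\begin{lem}\label{lem:oneway}
For $g$ in a bounded subset of $\mathcal S$ and $\eta>0$, with $C$ independent of $W^\flat$,
\[\|(\widetilde P\pm i\eta)^{-1}g\|\le C\eta^{-1/2},\qquad\|\1_{x_1\ge0}(1+x_1)(\widetilde P+i\eta)^{-1}g\|\le C .\]
\end{lem}
\begin{proof}
For $\tau\in(0,1]$, set $m(s)=(1+\tau|s|)^{\operatorname{sgn}s}$ and $w(s)=\int_{-\infty}^sm^2$. We view them as functions of $x_1$. The function $m$ is increasing and $m(s)/m(t)\le(1+\tau|s-t|)^2$. Hence
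\[\frac{w(s)-w(t)}{s-t}=m(s)m(t)\big(1+\vartheta(s,t)\big),\qquad|\vartheta(s,t)|\le\tau(1+|s-t|)^2 .\]
Write $q'(D_1)=b+\mathsf k\,*$, with $\mathsf k\in\mathcal S(\R)$. Then $i[q(D_1),w]$ is the sum of $bw'=bm^2$ and the operator in $x_1$ with kernel $\mathsf k(s-t)\frac{w(s)-w(t)}{s-t}$. By Schur's test,
\[i[\widetilde P,w]=i[q(D_1),w]=m\big(q'(D_1)+\mathcal E\big)m,\qquad\|\mathcal E\|\le\tau\int|\mathsf k(s)|(1+|s|)^2\dd s .\]
Fix $\tau$ so that $\|\mathcal E\|\le b/2$.

Let $v=(\widetilde P+i\eta)^{-1}g$. The iterated commutators of $x_1$ with $\widetilde P$ are bounded, so $x_1^jv$ lies in the domain of $\widetilde P$ for every $j$. So does $wv$, because $\widetilde P-bD_1-|D'|^2$ is bounded. Therefore
\[\tfrac b2\|mv\|^2\le\langle v,i[\widetilde P,w]v\rangle+2\eta\langle v,wv\rangle=2\Im\langle wv,g\rangle\le2\|mv\|\,\|(w/m)g\| .\]
Since $w/m\le C(1+x_1^2)$, we get $\|mv\|\le C$, which is the second claim. It also gives $|\langle g,v\rangle|\le\|g/m\|\,\|mv\|\le C$, and \eqref{ward} yields the first claim.
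\end{proof}

\subsection{Band-limited potentials}

\begin{lem}\label{lem:band}
Suppose that $W^\flat$ is bounded and real, that its Fourier transform is supported in $B_b$, and that $|W^\flat(0)|+\|\nabla W^\flat\|_\infty\le A\delta$. Then for $\eta\in[\delta,1]$,
\[\|u_y\|\le C\eta^{-1/2},\qquad|G^\flat-G_0(i\eta)|\le C(\delta\eta^{-1/2}+\delta^2\eta^{-2}).\]
\end{lem}
\begin{proof}
Write $R_0=R_0(i\eta)$. A smooth partition of unity in $\xi$ splits $f_y$ into $2n+1$ pieces, all bounded in $\mathcal S$. The Fourier transform of one piece vanishes on a fixed neighbourhood of the unit sphere. Each of the others has Fourier support in a set $\{|\xi|\le2,\ \pm\xi_j\ge5b\}$. For each piece $f$ we construct $u\in H^2$ such that
\begin{equation}\label{quasi}
\|u\|\le C\eta^{-1/2},\quad\|(P^\flat-i\eta)u-f\|\le C(\delta+\delta^2\eta^{-3/2}),\quad|\langle f_{y'},u-R_0f\rangle|\le C\delta\eta^{-1/2}.
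\end{equation}
This suffices. After summing over the pieces, the first two bounds and $\eta\ge\delta$ give $\|u_y\|\le C\eta^{-1/2}$. Then $\|(P^\flat+i\eta)^{-1}f_{y'}\|\le C\eta^{-1/2}$ as well, and the last two bounds give the estimate for $G^\flat$.

For the first piece take $u=R_0f$. It is bounded in $\mathcal S$, and $|W^\flat|\le A\delta(1+|x|)$, so \eqref{quasi} holds.

For the other pieces we may assume by symmetry that $\xi_1\ge5b$ on $\supp\hat f$. Choose real smooth cutoffs with
\[\chi_1=1\text{ on }[5b,2],\quad\supp\chi_1\subset[4b,2+b],\qquad\chi=1\text{ on }[3b,2+2b],\quad\supp\chi\subset[b,3],\]
and view them as functions of $D_1$. Their commutators with $W^\flat$ have norm at most $C\|\nabla W^\flat\|_\infty\le C\delta$. The Fourier support of $W^\flat$ implies that $[W^\flat,\chi]\chi_1=0$. Set
\[\tilde u=(\widetilde P-i\eta)^{-1}f,\qquad u=\chi\tilde u .\]
The first bound in \eqref{quasi} follows from Lemma~\ref{lem:oneway}. Since $P^\flat\chi=\widetilde P\chi$ and $\chi f=\chi_1f=f$, we have
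\[(P^\flat-i\eta)u-f=[W^\flat,\chi](1-\chi_1)\tilde u,\qquad(\widetilde P-i\eta)(1-\chi_1)\tilde u=-[W^\flat,\chi_1]\tilde u .\]
Hence the left side of the first identity has norm at most $C\delta\cdot\delta\eta^{-1}\cdot\eta^{-1/2}$. This is the second bound.

For the third, note that $(\widetilde P-i\eta)R_0f=f+W^\flat R_0f$ and $\chi R_0f=R_0f$. Thus
\[\langle f_{y'},u-R_0f\rangle=-\langle v,W^\flat R_0f\rangle,\qquad v=(\widetilde P+i\eta)^{-1}\chi f_{y'} .\]
Split this integral along the cone $\mathcal C=\{x_1\ge b|x|\}$. On $\mathcal C$ we have $|W^\flat|\le C\delta(1+x_1)$. By Lemma~\ref{lem:oneway}, this region contributes at most $C\delta\|R_0f\|$. This is $\O(\delta\eta^{-1/2})$, by the same lemma with zero potential.

For $x\notin\mathcal C$, $t\ge0$ and $\xi\in\supp\hat f$, we have $|x-2t\xi|\ge c(|x|+t)$, because $\xi_1\ge2b|\xi|$ and $|\xi|\ge5b$. Integration by parts in $\xi$ gives $|e^{-itP_0}f(x)|\le C_N(1+|x|+t)^{-N}$ for every $N$. Integrating in $t$, we find that $(1+|x|)R_0f$ is bounded in $L^2(\R^n\setminus\mathcal C)$. So this region contributes at most $C\delta\|v\|\le C\delta\eta^{-1/2}$.
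\end{proof}

\subsection{Removing the frequency cutoff}

\begin{lem}\label{lem:cut}
If $\|W^\flat\|_\infty\le A$ and $\|u_y\|\le A\eta^{-1/2}$, then $\|[\Delta,\Theta]u_y\|\le C\delta^2\eta^{-3/2}$ for $\Theta=\theta(2\delta\,\cdot)$.
\end{lem}
\begin{proof}
Every $v\in H^2$ satisfies $\|\nabla v\|\le C(\|v\|+\|(P^\flat-i\eta)v\|)$. So $\|\nabla u_y\|\le C\eta^{-1/2}$. From $(P^\flat-i\eta)x_ju_y=x_jf_y-2\partial_ju_y$ we then obtain $\|x_ju_y\|+\|\nabla(x_ju_y)\|\le C\eta^{-3/2}$. Finally $|[\Delta,\Theta]u_y|\le C\delta^2(|x||\nabla u_y|+|u_y|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
Let $W_1=\theta(\delta\,\cdot)W$. Since $|W|\le2$ on $B_{1/\delta}$, for all $x,h\in\R^n$ we have
\[|W_1(x+h)-W_1(x)|\le C\delta(1+|h|),\qquad|\square_hW_1(x)|\le C(\delta_2+\delta^2)(1+|h|)^2 .\]
Indeed, for $|h|\le1/(4\delta)$ this follows from the product rule \eqref{diff}, and for larger $h$ it follows from $|W_1|\le2$.

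Put $W^\flat=W_1*\phi_b$. It is bounded by a constant. It satisfies the hypotheses of Lemma~\ref{lem:band}, because $W_1(0)=0$ and $\nabla W^\flat=\int(W_1(\cdot-h)-W_1)\nabla\phi_b(h)\dd h$. By \eqref{diff}, $|W-W^\flat|\le C(\delta_2+\delta^2)$ on $B_{1/(4\delta)}$. Lemmas~\ref{lem:band}, \ref{lem:cut} and \ref{lem:replace} now give
\[|G(i\eta)-G_0(i\eta)|\le C\big(\delta\eta^{-1/2}+\delta_2\eta^{-1}+\delta^2\eta^{-2}\big),\qquad\delta\le\eta\le1 .\]
In particular $G(i\delta)$ is bounded. Apply Proposition~\ref{prop:contour} and integrate in $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Here $W(x)=E^{-1}(V(x_0+\epsilon\,\mathcal U^*x)-V(x_0))$, and $1/\delta\le r/\epsilon$ because $M\ge E$. On a convex set, $\omega_j(Nt)\le(1+N)^j\omega_j(t)$ for $j=1,2$ and $N>0$. So the hypotheses of Proposition~\ref{prop:bulk} hold with $\delta_2=\omega_2(\epsilon)/E$. Finally, $U\ge-1-\delta(1+|x|)$ on $B_{r/\epsilon}$, and $U\ge-M/E\ge-\delta|x|$ elsewhere. Hence \eqref{low} holds with an absolute $\Lambda$.
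\end{proof}

\section{The edge kernel for rough potentials}\label{sec:edge}

In this section $U_0=x_1$. The exponent $1/2$ in the next statement will be used in Section~\ref{sec:sharp}.

\begin{prop}\label{prop:edge}
There is $c_0=c_0(n)\in(0,1]$ such that the following holds. Suppose that on $B_{\delta^{-2}}$ the function $W$ is $c_0$-Lipschitz and satisfies
\[|W(x)|\le\delta(1+|x|)^2,\qquad|\square_hW(x)|\le\delta(|h|^{1/2}+|h|^2).\]
Then $|K-K_0|\le C\delta$ on $B_\ell\times B_\ell$.
\end{prop}
\begin{proof}
\emph{Regularisation.} Let $W_1=\theta(\delta^2\,\cdot)W$. On $B_{\delta^{-2}}$ we have $|W|\le\delta+c_0\delta^{-2}$. Hence $\|\nabla W_1\|_\infty\le C_n(c_0+\delta^3)$. As in Section~\ref{sec:bulk}, \eqref{diff} gives $|\square_hW_1|\le C\delta(|h|^{1/2}+|h|^2)$ for all $h$. Given $\eta\in[\delta,1]$, set
\[\tau=\eta^{1/7},\qquad W^\flat=W_1*\phi_{1/\tau}.\]
Then $\|W_1-W^\flat\|_\infty\le C\delta\tau^{1/2}$. The function $\phi$ is entire, and $\phi(\cdot+ite_1)$ is bounded in $\mathcal S$ for $|t|\le1$. So $s\mapsto W^\flat_s=W^\flat(\cdot+se_1)$ is entire with values in $L^\infty$. If $c_0$ and $\delta$ are small, then for $|t|\le\tau$,
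\begin{equation}\label{strip}
|W^\flat_{it}(x)|\le C\delta(1+|x|)^2,\qquad|\nabla W^\flat_{it}|\le\tfrac12,\qquad\text{and hence}\quad|\Im W^\flat_{it}|\le\tfrac12|t| .
\end{equation}

\emph{Complex translation.} Let $T_su=u(\cdot+se_1)$ and $P^\flat_s=P_0+s+W^\flat_s$. In the strip $-\tau\le\Im s\le0$, \eqref{strip} gives $\Im(s+W_s^\flat)\le\frac12\Im s$. So $P_s^\flat-i\eta$ is invertible there, with inverse of norm at most $(\eta+\frac12|\Im s|)^{-1}$. Therefore
\[\Phi(s)=\big\langle T_{\bar s}f_{y'},\ (P_s^\flat-i\eta)^{-1}\,W_s^\flat\,R_0(i\eta-s)\,T_sf_y\big\rangle\]
is holomorphic near this strip. For real $s$, the operator $T_s$ is unitary and conjugates $P^\flat$ to $P^\flat_s$ and $P_0$ to $P_0+s$. Thus $\Phi(s)=\Phi(0)=G_0(i\eta)-G^\flat$ for real $s$, and $\Phi$ is constant. Evaluating at $s=-i\tau$ and using \eqref{strip} and Lemma~\ref{lem:model}, we get
\[|G^\flat-G_0(i\eta)|\le C\tau^{-1}\cdot\delta\tau^{-5}=C\delta\eta^{-6/7}.\]

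\emph{Conclusion.} In particular $|G^\flat|\le C$, so $\|u_y\|\le C\eta^{-1/2}$ by \eqref{ward}. Differentiating the equation for $u_y$, by difference quotients, gives
\[\partial_ju_y=(P^\flat-i\eta)^{-1}\big(\partial_jf_y-u_y\,\partial_j(x_1+W^\flat)\big).\]
So $\|\nabla u_y\|\le C\eta^{-3/2}$, and \eqref{comm} holds for $\Theta=\theta(2\delta^2\,\cdot)$. Since $W=W_1$ on $\supp\Theta$, Lemma~\ref{lem:replace} applies with $\kappa=C\delta\eta^{1/14}$. We obtain
\[|G(i\eta)-G_0(i\eta)|\le C(\delta\eta^{-13/14}+\delta^2\eta^{-2}),\qquad\delta\le\eta\le1 .\]
The right side is bounded and has integral $\O(\delta)$ over $[\delta,1]$. Apply Proposition~\ref{prop:contour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We have $(\epsilon/\hbar)^2=1/(\gamma\epsilon)$, so $W(0)=0$ and $\nabla W(0)=0$. On $B_{r/\epsilon}$, which contains $B_{\delta^{-2}}$,
\[|\nabla W|\le c_0,\qquad|\nabla W(x+h)-\nabla W(x)|\le\tfrac\delta2(1+|h|).\]
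Integrating gives $|W(x)|\le\delta(1+|x|)^2$ and $|\square_hW|\le\frac\delta2(|h|+|h|^2)\le\delta(|h|^{1/2}+|h|^2)$. Finally, $U\ge-2|x|$ on $B_{r/\epsilon}$ and $U\ge-\frac M{\gamma r}|x|$ elsewhere, which gives \eqref{low}. Apply Proposition~\ref{prop:edge}.
\end{proof}

\section{Optimality of the remainders}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. Concavity gives $\omega(t)\min(1,s/t)\le\omega(s)$. Consequently, if functions $g_k$ have disjoint supports, are bounded by $C\omega(t_k)$, and have Lipschitz constants at most $C\omega(t_k)/t_k$, then $\sum g_k$ has modulus of continuity $\O(\omega)$. We refer to this as \emph{gluing}.

\subsection{The harmonic oscillator}
The terms $\hbar$ and $\hbar^{1/3}$ are already needed for $V=|x|^2$ and $\mu=1$. This is known, and we include a short argument. Take $\hbar=1/(2k+n+1)$ and $\hbar'=1/(2k+n)$. The same energy levels are filled for both values, so
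\[\Pi_{\hbar',1}(x,y)=\sigma^{-n}\Pi_{\hbar,1}(x/\sigma,y/\sigma),\qquad\sigma=(1+\hbar')^{1/2}.\]
Let $K,K'$ be the two rescaled kernels. At $x_0=0$ we get $K'(0,0)=\sigma^nK(0,0)$, which rules out $\mathcal R=o(\hbar)$. At $x_0=e_1$ we get $K'(0,0)=(1+\O(\hbar))K(se_1,se_1)$, with $|s|$ of exact order $\hbar^{1/3}$. This rules out $\mathcal R=o(\hbar^{1/3})$, because
\[K_{\rm edge}(se_1,se_1)=(2\pi)^{1-n}\int_s^\infty\!\!\int_{\R^{n-1}}\mathrm{Ai}(t+|\xi'|^2)^2\dd\xi'\dd t\]
has nonzero derivative at $s=0$. Every smooth function belongs to $C^{1,\omega}$. So we have settled \eqref{b} when $\omega(t)\log(1/t)$ is bounded near $0$, and \eqref{c} when $\omega(t)t^{-1/2}$ is bounded near $0$.

\subsection{Resonant potentials in the bulk}
Let $a(t)=t^j\omega(t)$, with $j=0$ for \eqref{a} and $j=1$ for \eqref{b}. In the remaining cases, $t^{-1}a(t)\log\frac1{a(t)+t}$ is unbounded as $t\to0$. This is automatic for $j=0$, since $\omega(t)\ge ct$. Starting from $\hbar_0=1$, we can therefore choose $\hbar_k\downarrow0$ inductively so that
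\[a_k=a(\hbar_k),\qquad L_k=(a_k+\hbar_k)^{-1/2},\qquad\delta_k=a_k+\hbar_k/\hbar_{k-1}\]
satisfy
\begin{equation}\label{choice}
L_k\ge4,\qquad\hbar_k^{1/2}<\hbar_{k-1},\qquad\delta_kL_k\le1,\qquad\delta_k\le k^{-1}a_k\log L_k .
\end{equation}
Let $\zeta_k:\R\to[0,1]$ be smooth, supported in $[1,L_k]$ and equal to $1$ on $[2,L_k-1]$, with derivatives bounded uniformly in $k$. Let $V_0\ge0$ be smooth and confining, with $V_0=0$ on $B_1$. Take $\mu=1$, $x_0=0$ and
\[V(x)=V_0(x)+\sum_{k\ge1}a_k\,\zeta_k(|x|/\hbar_k)\cos(2|x|/\hbar_k+\varphi),\]
with $\varphi$ to be chosen. The $k$-th term is supported in $\{\hbar_k\le|x|\le\hbar_k^{1/2}\}$. So $V\in C^{j,\omega}$ by gluing.

Take $\hbar=\hbar_k$ with $k$ large, and drop the index $k$. Then $U\ge-2$. Put $W^\flat=\1_{B_{1/\delta}}W$. We have $|W^\flat|\le a\le\delta$, and $W^\flat=a\zeta(\rho)\cos(2\rho+\varphi)$ for $\rho=|x|\ge1$. By Lemma~\ref{lem:model} and \eqref{ward}, $\|R_0(i\eta)f_y\|\le C\eta^{-1/2}$. For $\eta\in[\delta,1]$, the resolvent identity then gives $\|u_y\|\le C\eta^{-1/2}$ and $|G^\flat|\le C$. Iterating it once more at $y=y'=0$,
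\[G^\flat-G_0(i\eta)=-\int W^\flat\big(R_0(i\eta)f_0\big)^2\dd x+\O(\delta^2\eta^{-2}).\]
Lemma~\ref{lem:cut}, Lemma~\ref{lem:replace} with $\kappa=0$, and Proposition~\ref{prop:contour} yield
\begin{equation}\label{born}
K(0,0)-K_0(0,0)=\frac1\pi\Re\int_\delta^1\!\!\int W^\flat w_\eta^2\dd x\dd\eta+\O(\delta),\qquad w_\eta=e^{i\eta}R_0(i\eta)f_0 .
\end{equation}

The function $w_\eta$ is bounded uniformly in $\eta$, being the convolution of a Gaussian with the free Green function. So the region $\rho\le1$ contributes $\O(a)$. Elsewhere we use
\[w_\eta=R_0(i\eta)(\cdot,0)-\int_0^1e^{i\eta t}e^{-tP_0}(\cdot,0)\dd t .\]
For $\rho\ge1$ the last term is $\O(e^{-\rho^2/4})$. With $\nu=\sqrt{1+i\eta}$, the Green function is
\[\tfrac i4\Big(\frac\nu{2\pi\rho}\Big)^{\frac n2-1}H^{(1)}_{\frac n2-1}(\nu\rho)=\alpha_n\,\nu^{\frac{n-3}2}\rho^{\frac{1-n}2}e^{i\nu\rho}\big(1+\O(1/\rho)\big),\]
where $\alpha_n$ is a nonzero complex constant. Since $\nu=1+i\eta/2+\O(\eta^2)$ and $\Im\nu\ge\eta/4$,
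\[\rho^{n-1}w_\eta^2=\alpha_n^2e^{2i\rho-\eta\rho}+\O\big((\eta+\eta^2\rho+\rho^{-1})e^{-\eta\rho/2}\big).\]
The error term has integral $\O(\log(2/\eta))$ over $\rho\ge1$.

Choose $\varphi=\arg\alpha_n^2$, so that $\alpha_n^2e^{2i\rho}\cos(2\rho+\varphi)=\frac12|\alpha_n|^2(1+e^{4i\rho+2i\varphi})$. An integration by parts shows that $\int\zeta e^{4i\rho-\eta\rho}\dd\rho=\O(1)$. Hence, with $c=|\alpha_n|^2|S^{n-1}|/(2\pi)>0$, formula \eqref{born} becomes
\[K(0,0)-K_0(0,0)=c\,a\int\zeta(\rho)\frac{e^{-\delta\rho}-e^{-\rho}}\rho\dd\rho+\O(\delta)=c\,a\log L+\O(\delta),\]
where we used $\delta L\le1$. By \eqref{choice}, $\mathcal R(\hbar_k)\ge\frac c2a_k\log L_k$ for large $k$, and $\hbar_k=o(a_k\log L_k)$. So $\mathcal R(\hbar_k)$ is at least a constant times the bound in \eqref{a} or \eqref{b}.

\subsection{Changing the slope at the edge}
Suppose that $\omega(t)t^{-1/2}$ is unbounded as $t\to0$, and let $\rho\in(0,1)$ be a small constant. Starting from $\epsilon_0=1$, choose $\epsilon_k\downarrow0$ so that, with $a_k=\omega(\epsilon_k)$ and $r_k=\rho\epsilon_{k-1}/2$,
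\[a_k\le1,\qquad\epsilon_k\le r_k/2,\qquad\rho\,a_k^2\ge4\epsilon_k/r_k .\]
Let $V_0$ be smooth and confining, with $V_0=x_1$ on $B_1$ and $V_0\ge-|x|$. Take $\mu=0$, $x_0=0$ and
\[V(x)=V_0(x)+\sum_{k\ge1}a_k\,x_1\Big(\theta\Big(\frac x{r_k}\Big)-\theta\Big(\frac x{\rho\epsilon_k}\Big)\Big).\]
The terms have disjoint supports, so $V\in C^{1,\omega}$ by gluing. Also $\nabla V(0)=e_1$ and $V\ge-2|x|$. On $B_{r_k/4}$ we have $V=(1+a_k)x_1+Z$, where $Z$ is supported in $B_{\rho\epsilon_k/2}$ and $|\nabla Z|\le Ca_k$. Here and below, constants do not depend on $\rho$.

Take $\hbar=\epsilon_k^{3/2}$ and rescale by $\epsilon'=\epsilon_k(1+a_k)^{-1/3}$, the scale adapted to the slope $1+a_k$. Then \eqref{low} holds with $\Lambda=20$. Within $B_{r_k/(4\epsilon_k)}$, the resulting $W$ is supported in $B_\rho$ and is $Ca_k$-Lipschitz. So
\[|W|\le Ca_k\rho,\qquad|\square_hW|\le Ca_k\min(\rho,|h|)\le Ca_k\rho^{1/2}|h|^{1/2}.\]
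For large $k$, Proposition~\ref{prop:edge} applies with $\delta=Ca_k\rho^{1/2}$, where $C\ge1$. Returning to the scale $\epsilon_k$,
\[K_{0,\epsilon_k}(0,0)=(1+a_k)^{n/3}\big(K_{\rm edge}(0,0)+\O(a_k\rho^{1/2})\big).\]
Since $K_{\rm edge}(0,0)>0$, a small choice of $\rho$ gives $\mathcal R(\hbar)\ge ca_k=c\,\omega(\hbar^{2/3})$. Along this sequence $\hbar^{1/3}=\epsilon_k^{1/2}\le a_k$. This completes the proof of Theorem~\ref{thm:sharp}.\qed

\section{Macroscopic fluctuations}\label{sec:var}

Write $\Pi=\Pi_{\hbar,\mu}$ and $\Pi^\perp=1-\Pi$. All sums in this section are over $\lambda_k\le\mu$. By the determinantal structure, $\var\X(f)=\sum\|\Pi^\perp fv_k\|^2$. Define
\[t_k=\frac{\hbar^2}{\hbar^2+(\mu-\lambda_k)^2},\qquad\mathcal N(x)=\sum t_k\,v_k(x)^2 .\]
For $u$ in the domain of $H_\hbar$, the spectral theorem gives
\begin{equation}\label{gap}
\|\Pi^\perp u\|^2\le t_k\big(\|u\|^2+\hbar^{-2}\|(H_\hbar-\lambda_k)u\|^2\big).
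\end{equation}
If Proposition~\ref{prop:bulk} applies at $x_0$ with some $\delta\ge\hbar/E$, then \eqref{cluster} gives
\begin{equation}\label{N}
\mathcal N(x_0)\le C\epsilon^{-n}\delta .
\end{equation}
In particular, $\mathcal N\le C\hbar^{1-n}$ locally uniformly in any open set where $V$ is Lipschitz and $V<\mu$.

\subsection{The lower bound}
Choose a small ball $B'$, with closure inside the given one, on which some $\partial_jf$ does not vanish. Take a nonzero $\chi\in C_c^\infty(B',\R_+)$ and consider the real skew-symmetric operator $Y=\hbar\chi\partial_j+\frac\hbar2(\partial_j\chi)$. Since $2v_kYv_k=\hbar\,\partial_j(\chi v_k^2)$,
\[\frac\hbar2\int\chi\,\partial_jf\ \Pi(x,x)\dd x=-\sum\langle fv_k,Yv_k\rangle=-\sum\langle\Pi^\perp fv_k,\Pi^\perp Yv_k\rangle .\]
The last step uses that the product of the symmetric matrix $\Pi f\Pi$ and the skew-symmetric matrix $\Pi Y\Pi$ has trace zero. By Theorem~\ref{thm:bulk}, the left side is at least $c\hbar^{1-n}$ in absolute value. Cauchy--Schwarz gives
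\[c^2\hbar^{2-2n}\le\var\X(f)\cdot\sum\|\Pi^\perp Yv_k\|^2 .\]

Since $V$ is Lipschitz on $B'$, both $Y$ and $\hbar^{-1}[H_\hbar,Y]$ have the form $\sum_{|\alpha|\le2}c_\alpha(\hbar\partial)^\alpha$, with bounded coefficients supported in $\supp\chi$. Interior elliptic estimates for the eigenvalue equation show that $Yv_k\in H^2$ and
\[\|Yv_k\|+\hbar^{-1}\|(H_\hbar-\lambda_k)Yv_k\|\le C\|v_k\|_{L^2(B')}.\]
By \eqref{gap} and \eqref{N}, $\sum\|\Pi^\perp Yv_k\|^2\le C\int_{B'}\mathcal N\le C\hbar^{1-n}$. This proves Theorem~\ref{thm:var}(i).

\subsection{The upper bound}
We have $(H_\hbar-\lambda_k)fv_k=-\hbar^2(2\nabla f\cdot\nabla v_k+v_k\Delta f)$ and $\|\hbar\nabla v_k\|^2\le M$. So \eqref{gap} gives $\var\X(f)\le C\sum t_k$. From $\int(V-\mu)v_k^2\le0$ and $\inf_{\R^n\setminus\Omega}V>\mu$ we get $\int_\Omega v_k^2\ge c$. Hence $\var\X(f)\le C\int_\Omega\mathcal N$, and Theorem~\ref{thm:var}(ii) follows from the next two lemmas. We set $|\nabla V||V-\mu|^{-1/2}=0$ on $\{V=\mu\}$, where $\nabla V=0$ almost everywhere.

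\begin{lem}
Almost everywhere on $\Omega$, $\ \mathcal N\le C\hbar^{1-n}\big(1+|\nabla V||V-\mu|^{-1/2}\big)$.
\end{lem}
\begin{proof}
For $x_0\in\Omega$ put $E=\mu-V(x_0)$, $\gamma=|\nabla V(x_0)|$ and $E_*=\hbar+(\hbar\gamma)^{2/3}$. Since $V$ is bounded below, there is $C_1$, independent of $x_0$, such that
\[V(x_0+h)\ge V(x_0)-\gamma|h|-C_1|h|^2\ \ (h\in\R^n),\qquad|\nabla V(x_0+h)|\le\gamma+C_1|h|\ \ (|h|\le1/C_1).\]
Let $A$ be a large constant.

Suppose first that $E\ge A^2E_*$. Use the bulk scaling with $\delta=A(\hbar\gamma E^{-3/2}+\hbar E^{-1})\le2/A$. Then $\epsilon/\delta\le\sqrt M/A\le1/C_1$. On $B_{1/\delta}$ we have $|\nabla W|\le\delta/A+C_1\delta/A^2\le\delta$, and on $\R^n$ we have $U\ge-1-\delta|x|-\delta^2|x|^2$. So \eqref{N} applies and gives
\[\mathcal N(x_0)\le C\hbar^{1-n}\big(\gamma E^{(n-3)/2}+E^{(n-2)/2}\big).\]
This suffices because $n\ge2$ and $E\le M$.

Suppose now that $E<A^2E_*$. Rescale by $\epsilon=\hbar(AE_*)^{-1/2}$, so that $U\ge-E/(AE_*)-|x|-|x|^2/40$. By \eqref{heat}, $K(y,y)\le\|p_y\|^2$ almost everywhere. The first bound in \eqref{FK} and continuity then give
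\[\mathcal N(x_0)\le\Pi(x_0,x_0)\le C\hbar^{-n}E_*^{n/2}e^{2E/(AE_*)}.\]
Now $E_*^{n/2}\le CE_*\le C\hbar(1+\gamma E_*^{-1/2})$. Since $(1+|s|^{1/2})e^{2s/A}$ is bounded for $s<A^2$, the claim follows on taking $s=E/E_*$.
\end{proof}

The last step is a special case of a result of Ghisi and Gobbino \cite{GG}.

\begin{lem}
The function $|\nabla V||V-\mu|^{-1/2}$ is integrable on $\Omega$.
\end{lem}
\begin{proof}
Cover $\overline\Omega$ by finitely many cubes on which $\nabla V$ is Lipschitz. By Fubini's theorem, it suffices to bound $\int|g'||g|^{-1/2}$ uniformly, where $g$ is the restriction of $V-\mu$ to a segment of such a cube parallel to an axis. On each component $I$ of $\{g'\ne0\}$, $g$ is monotone, so the integral over $I$ is at most $4|g(I)|^{1/2}$. If $g'$ vanishes at an endpoint of $I$, then $|g(I)|\le C|I|^2$, and these components contribute at most $C\sum|I|\le C$. Otherwise $I$ is the whole segment, and $|g(I)|\le C$.
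\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon. Asymptotic formulas with remainder estimates for eigenvalues of elliptic operators. \emph{Arch. Rational Mech. Anal.} 28 (1968).
\bibitem{AH} J. Avron, I. Herbst. Spectral and scattering theory of Schr\"odinger operators related to the Stark effect. \emph{Comm. Math. Phys.} 52 (1977).
\bibitem{Bo} F. Bornemann. On the scaling limits of determinantal point processes with kernels induced by Sturm--Liouville operators. arXiv:1104.0153.
\bibitem{BO} A. Borodin, G. Olshanski. The ASEP and determinantal point processes. arXiv:1608.01564.
\bibitem{BI} M. Bronstein, V. Ivrii. Sharp spectral asymptotics for operators with irregular coefficients I. Pushing the limits. \emph{Comm. Partial Differential Equations} 28 (2003).
\bibitem{CL} E. C\'ardenas, L. Lafleche. Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials. arXiv:2501.01381.
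\bibitem{DLMS} D. Dean, P. Le Doussal, S. Majumdar, G. Schehr. Noninteracting fermions at finite temperature in a $d$-dimensional trap: universal correlations. \emph{Phys. Rev. A} 94 (2016).
\bibitem{DL} A. Deleporte, G. Lambert. Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators. arXiv:2109.02121.
\bibitem{DL2} A. Deleporte, G. Lambert. Central limit theorem for smooth statistics of one-dimensional free fermions. arXiv:2304.12275.
\bibitem{DL3} A. Deleporte, G. Lambert. Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions. arXiv:2405.07796.
\bibitem{FM} S. Fournais, S. Mikkelsen. An optimal semiclassical bound on commutators of spectral projections with position and momentum operators. \emph{Lett. Math. Phys.} 110 (2020).
\bibitem{GG} M. Ghisi, M. Gobbino. Higher order Glaeser inequalities and optimal regularity of roots of real functions. \emph{Ann. Sc. Norm. Super. Pisa} 12 (2013).
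\bibitem{HZ} X. Huang, C. Zhang. Pointwise Weyl laws for Schr\"odinger operators with singular potentials. arXiv:2103.05531.
\bibitem{Iv} V. Ivrii. Pointwise spectral asymptotics out of the diagonal near degeneration. arXiv:2108.13675.
\bibitem{MZ} P. Ma, D. Zheng. Widom asymptotics for spatial compressions of Schr\"odinger spectral projections. arXiv:2610.29076.
\bibitem{Mik} S. Mikkelsen. Sharp semiclassical spectral asymptotics for Schr\"odinger operators with non-smooth potentials. \emph{J. Spectr. Theory} 15 (2025).
\bibitem{Miy} Y. Miyazaki. Spectral asymptotics for Dirichlet elliptic operators with non-smooth coefficients. \emph{Osaka J. Math.} 46 (2009).
\bibitem{Mo} E. Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. \emph{Comm. Math. Phys.} 78 (1981).
\bibitem{PS} L. Pitaevskii, S. Stringari. Uncertainty principle, quantum fluctuations, and broken symmetries. \emph{J. Low Temp. Phys.} 85 (1991).
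\bibitem{Pl} \AA. Pleijel. On a theorem by P. Malliavin. \emph{Israel J. Math.} 1 (1963).
\bibitem{RS} M. Reed, B. Simon. \emph{Methods of Modern Mathematical Physics I}. Academic Press, 1980.
\bibitem{Si} B. Simon. \emph{Functional Integration and Quantum Physics}. Academic Press, 1979.
\bibitem{Sm} H. Smith. Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics. \emph{Math. Res. Lett.} 13 (2006).
\end{thebibliography}
\end{document}
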